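\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kk}{\mathsf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\ts}{\llbracket t\rrbracket}
\title{Irreducibility of jet schemes of classical nilpotent orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

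\begin{abstract}
An $m$-jet of a nilpotent orbit closure is a matrix over $\kk[t]/(t^{m+1})$ that satisfies the equations of the closure. D.~Eisenbud and E.~Frenkel showed that the $m$-jets of the nilpotent cone form an irreducible set. A.~Moreau and R.~W.~T.~Yu asked what happens for the other orbits.

We answer their question for every classical simple Lie algebra, every orbit and every $m\ge1$. Apart from the zero and regular orbits, the jet scheme is irreducible exactly for the Jordan types $(2^r)$ in $\fsp_{2r}$ and $(2r-1,1,1)$ in $\fso_{2r+1}$. The extra components in the other cases are found mainly from orders of vanishing of determinants. We propose a conjecture for the exceptional Lie algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $\g$ is a simple Lie algebra over $\kk$. The $m$-th \emph{jet scheme} $J_m(X)$ of a closed subvariety $X\subset\g$ consists of the elements of $\g\otimes\kk[t]/(t^{m+1})$ that satisfy the equations of $X$. Thus $J_1(X)$ is the union of the Zariski tangent spaces of $X$.

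M.~Musta\c t\u a proved that all jet schemes of a local complete intersection variety are irreducible if and only if it has rational singularities. In an appendix to his paper, D.~Eisenbud and E.~Frenkel applied this to the nilpotent cone \cite{Mu}. Beyond complete intersections, the best understood examples are the determinantal varieties, studied by T.~Ko\v sir and B.~A.~Sethuraman \cite{KS} and by R.~Docampo \cite{Do}; see \cite{XZ} for recent work. Their jet schemes are irreducible in the case of maximal minors and typically reducible otherwise.

A.~Moreau and R.~W.~T.~Yu \cite{MY} asked for which nilpotent orbits $\cO$ and which $m$ the scheme $J_m(\overline\cO)$ is irreducible. They showed that it is reducible when $\cO$ is \emph{little}, that is, $0<2\dim\cO\le\dim\g$. They went on to many other orbits by induction and restriction, including those of non-rectangular Jordan type in $\fsl_n$. The general rectangular type was left open, as were families of orthogonal and symplectic orbits. To our knowledge, the zero and regular orbits were the only ones known to have all their jet schemes irreducible.

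We settle the problem for the classical Lie algebras.

\begin{theorem}\label{thm:main}
Let $\g$ be a simple Lie algebra $\fsl(V)$, $\fsp(V)$ or $\fso(V)$. Let $\cO\subset\g$ be a nilpotent orbit of Jordan type $\lambda$, and let $m\ge1$. Then $J_m(\overline\cO)$ is irreducible if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\cO$ is the zero orbit or the regular orbit;
\item[(ii)] $\g=\fsp_{2r}$ and $\lambda=(2^r)$;
\item[(iii)] $\g=\fso_{2r+1}$ and $\lambda=(2r-1,1,1)$.
\end{enumerate}
\end{theorem}

In particular, the answer does not depend on $m$. Cases (ii) and (iii) have a common description: $\cO$ contains a regular nilpotent element of the subalgebra generated by the long root vectors. Case (iii) also shows that reducibility does not pass to all induced orbits (Section~\ref{sec:ind}). No result of \cite{MY} on induction is used here. The theorem does not cover the exceptional Lie algebras.

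The method comes from the work of M.~Boij, A.~Iarrobino and L.~Khatami on Jordan type loci in a nilpotent commutator \cite{BIK}. They treat matrices over truncated polynomial rings by lifting to $\kk\ts$. Their closed conditions become lower bounds for the order of a determinant, and they compute such orders tropically. We apply this to $\det(z-A)$, where $A$ is a lift of a jet. On the main component of $J_m(\overline\cO)$, the coefficients of this determinant obey stronger order bounds than the equations of $\overline\cO$ impose. A cyclic matrix with monomial entries can then violate the bounds. This detects components of any dimension, and it needs no generators for the ideal of $\overline\cO$.

Section~\ref{sec:back} provides ways to construct jets. In Section~\ref{sec:trop} we prove the order bounds and deduce reducibility (Propositions~\ref{prop:A}, \ref{prop:C} and~\ref{prop:BD}). Cases (ii) and (iii) are Propositions~\ref{prop:goodC} and~\ref{prop:goodB}. Section~\ref{sec:rem} discusses induction and the exceptional types.

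\section{Notation and background}\label{sec:back}

Put $n=\dim V$, $N=m+1$ and $R=\kk[t]/(t^N)$. Let $G$ be $SL(V)$, $Sp(V)$ or $SO(V)$, and let $X=\overline\cO$. An \emph{arc} is an element of $\g\ts$, and its \emph{truncation} is its class modulo $t^N$. Define polynomials $c_d$ by
\[
\det(z-A)=\sum_d c_d(A)\,z^{n-d}.
\]
In a partition, $1^*$ stands for as many parts $1$ as are needed to reach the required size. When a smaller classical algebra acts on a summand of $V$, it acts by zero on the complement.

The set $J_m(\cO)$ is open in $J_m(X)$ and irreducible. Its closure is the \emph{principal component}, and $J_m(X)$ is irreducible exactly when it equals this component. We use the following standard facts.

\begin{enumerate}
\item[(F1)] If $\mu<\lambda$ in the dominance order, every element of $\g$ of Jordan type $\mu$ lies in $X$. So does every element of type $\lambda$, unless $\g=\fso(V)$ and all parts of $\lambda$ are even. In $\fso(V)$, the codimension of $\cO$ is $\frac12\bigl(\sum_i(2i-1)\lambda_i-\#\{i:\lambda_i\text{ odd}\}\bigr)$. See \cite[Chapter 6]{CM}.
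\item[(F2)] The ideal of the nilpotent cone $\cN(\s)$ of a semisimple Lie algebra $\s$ is generated by the invariants without constant term \cite{Ko2}. Every $J_m(\cN(\s))$ is irreducible \cite[Appendix]{Mu}.
\item[(F3)] Let $(x,H,x^-)$ be an $\fsl_2$-triple and let $S=x+\g^{x^-}$ be its Slodowy slice. The action map $G\times S\to\g$ is smooth \cite[\S7.4]{Sl}. In particular, if $x\in X$, then $\cO\cap S$ is smooth of pure dimension $\dim\cO-\dim Gx$.
\end{enumerate}

\begin{lemma}\label{lem:jets}
Let $x\in X$ and $v\in T_xX$.
\begin{enumerate}
\item[(a)] If $x+\kk w\subset X$, then $x+tw+t^mv\in J_m(X)$.
\item[(b)] If $2a\ge N$, then $x+t^av\in J_m(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ vanish on $X$. Since $2m\ge N$, modulo $t^N$ we have
\[
f(x+tw+t^mv)\equiv f(x+tw)+t^m\,df_x(v)=0.
\]
Likewise $f(x+t^av)\equiv f(x)+t^a\,df_x(v)=0$.
\end{proof}

The next lemma supplies tangent vectors that need not be directions of lines in $X$.

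\begin{lemma}\label{lem:odd}
Let $\g=\fsp(V)$ or $\fso(V)$, and let $V=V_1\perp V_2$ with both summands nonzero. Let $\g=\g^+\oplus\g^-$ be the eigenspace decomposition for conjugation by $\sigma=1_{V_1}\oplus(-1_{V_2})$.
\begin{enumerate}
\item[(a)] If $\g=\fsp(V)$ and $x\in\g^+$ is nilpotent, then $\g^-\subset T_x\cN(\g)$.
\item[(b)] Let $x\in\g$ act as a single Jordan block on $V_1$ and as zero on $V_2$. Let $Y$ be the closure of the set of all elements of $\g$ of Jordan type $\mu$. If $x\in Y$ and $\dim V_1$ is not a part of $\mu$, then $\g^-\subset T_xY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every invariant is fixed by $\sigma$, so its differential at $x$ vanishes on $\g^-$. Now apply (F2).

(b) Choose an $\fsl_2$-triple for $x$ that acts trivially on $V_2$, and let $S$ be its slice. The isometry group $K$ of $V_2$ contains $\sigma$, fixes $x$, and preserves $S$ and $Y$. We have $\g^-\cong V_1\otimes V_2$, so
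\[
\g^-=[x,\g^-]\oplus M,\qquad M=\g^-\cap\g^{x^-}\cong V_2 .
\]
The first summand lies in $T_xY$, and $M$ is an irreducible $K$-module.

Suppose that $M\not\subset T_xY$. Then $T_x(Y\cap S)$ meets $\g^-$ trivially, so $\sigma$ acts trivially on it. An involution that acts trivially on the tangent space acts trivially on the local ring. Hence $Y\cap S\subset\g^+$ near $x$. By (F3), every neighbourhood of $x$ in $S$ contains an element of type $\mu$. Such an element therefore preserves $V_1$ and $V_2$. Its restriction to $V_1$ is nilpotent and close to $x$, so it is a single Jordan block. This contradicts the hypothesis on $\mu$.
\end{proof}

Most of our jets are cyclic elements in the sense of B.~Kostant \cite{Ko1}. Let $\s$ be one of $\fsl_h$ with $h\ge3$, or $\fsp_h$ or $\fso_{h+2}$ with $h\ge4$ even. In each case $h$ is the Coxeter number. Let $\alpha_0,\dots,\alpha_r$ be the nodes of the extended Dynkin diagram, with marks $n_i$ and root vectors $e_i$. For a set $I$ of nodes put $x_I=\sum_{i\notin I}e_i$. The marks and Jordan types that we need are as follows, with zero parts omitted.
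\begin{itemize}
\item For $\fsl_h$, all marks are $1$, and $x_{ij}$ has two Jordan blocks.
\item For $\fsp_h$ with $h=2r$, take $\alpha_0=-2\varepsilon_1$, $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $\alpha_r=2\varepsilon_r$. The marks are $1,2,\dots,2,1$. The element $x_i$ has parts $2i,\,2r-2i$. For $i<j$, the element $x_{ij}$ has parts $2i,\,j-i,\,j-i,\,2r-2j$.
\item For $\fso_{h+2}$ with $h+2=2r$, take $\alpha_0=-\varepsilon_1-\varepsilon_2$, $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $\alpha_r=\varepsilon_{r-1}+\varepsilon_r$. The nodes $0,1,r$ have mark $1$. The element $x_{01}$ has type $(2r-3,1,1,1)$, while $x_{0r}$ and $x_{1r}$ have type $(r,r)$.
\end{itemize}

\begin{lemma}\label{lem:cyc}
\begin{enumerate}
\item[(a)] On the natural module of $\s$, the characteristic polynomial of $\sum y_ie_i$ is $z^h+\kappa\prod y_i^{n_i}$, multiplied by $z^2$ in the orthogonal case. Here $\kappa$ is a nonzero constant.
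\item[(b)] Let $\s$ be embedded in $\g$, and let $B\in\g$ commute with $\s$. For distinct nodes $i,j,l$ put
\[
A(i;j,l)=x_{ijl}+te_i+t^m(e_j+e_l).
\]
If $B+x_{ij}$, $B+x_{il}$ and $B+x_{jl}$ lie in $X$, then $B+A(i;j,l)\in J_m(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficients are invariant under the maximal torus. The only invariant monomials in the $y_i$ are the powers of $\prod y_i^{n_i}$, which has degree $h$. The natural module has dimension less than $2h$, so only the first power can occur. It does occur, because $\sum e_i$ is not nilpotent \cite{Ko1}.

(b) Any $r$ of the roots $\alpha_i$ are linearly independent. The torus action therefore shows that $X$ contains the three lines through $B+x_{ijl}$ with directions $e_i,e_j,e_l$. So $e_j+e_l$ is a tangent vector, and Lemma~\ref{lem:jets}(a) applies.
\end{proof}

\section{Tropical calculations}\label{sec:trop}

Say that a polynomial $f$ on $\g$ has \emph{order at least $\nu$ along $\cO$} if all its partial derivatives of order less than $\nu$ vanish on $\cO$. For a power series, $\ord$ denotes the $t$-adic order.

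\begin{lemma}\label{lem:order}
Suppose that $f$ has order at least $\nu$ along $\cO$. If the truncation of an arc $A$ lies in the principal component, then $\ord f(A)\ge\nu N$.
\end{lemma}

\begin{proof}
First let the truncation lie in $J_m(\cO)$. Since $\cO$ is smooth, $A$ is congruent modulo $t^N$ to an arc $A'$ in $\cO$. Taylor expansion at $A'$ gives $\ord f(A)\ge\nu N$.

This inequality is a closed condition on the class of $A$ in $\g\otimes\kk[t]/(t^{\nu N})$. The map from that space to $\g\otimes R$ is a linear surjection. So the preimage of the closure of $J_m(\cO)$ is the closure of the preimage, and the inequality holds on it.
\end{proof}

\begin{definition}
A \emph{witness} for $\cO$ is an arc $A$ with truncation in $J_m(X)$, such that $\ord f(A)<\nu N$ for some $f$ of order at least $\nu$ along $\cO$.
\end{definition}

By Lemma~\ref{lem:order}, the existence of a witness implies that $J_m(X)$ is reducible. We now list the polynomials $f$ to be used.

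\begin{lemma}\label{lem:cd}
If $d>\lambda_1+\dots+\lambda_i$, then $c_d$ has order at least $i+1$ along $\cO$.
\end{lemma}

\begin{proof}
Let $e\in\cO$. Write $z-e=UDU'$ with $U,U'\in GL_n(\kk[z])$ and $D=\diag(z^{\lambda_1},z^{\lambda_2},\dots,1,\dots,1)$. Up to a nonzero constant, $\det(z-e-Z)$ equals $\det(D-U^{-1}ZU'^{-1})$. Each term of degree $j\le i$ in $Z$ contains $n-j$ diagonal entries of $D$. It is thus divisible by $z^{n-\lambda_1-\dots-\lambda_i}$ and does not contribute to $c_d$.
\end{proof}

For some orthogonal orbits we need a finer statement. Define invariants $s_d$ of degree $d$ by
\[
\sum_d s_dw^d=\Bigl(\sum_d c_dw^d\Bigr)^{1/2},\qquad s_0=1.
\]
For even $n$, normalize the Pfaffian on $\fso(V)$ so that $\Pf^2=c_n$. The next proof uses the usual grading of a Slodowy slice, as in \cite{PPY}.

\begin{lemma}\label{lem:sd}
Let $\g=\fso(V)$, and suppose that $p=\lambda_1$ is even and has multiplicity $2j$. Then $s_{(j+1)p}$ has order at least $j+2$ along $\cO$. If $\lambda=(p^{2j})$, then for one choice of sign, $s_{jp}\pm\Pf$ has order at least $j+1$ along $\cO$.
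\end{lemma}

\begin{proof}
Take an $\fsl_2$-triple $(e,H,e^-)$ with $e\in\cO$, and let $\g(i)$ be the eigenspaces of $H$. By (F3), the order of an invariant at $e$ may be computed on $S=e+\g^{e^-}$. Give the coordinates on $\g^{e^-}\cap\g(-i)$ the weight $1+i/2$. An invariant of degree $d$ then restricts to a polynomial of weight $d$.

All weights are at most $p$, and equality holds exactly on $L=\g(2-2p)$. So an invariant of degree $ip$ has order at least $i$, and its part of degree $i$ is its restriction to $e+L$. It suffices to show that the two invariants vanish on $e+L$.

Let $U$ be the eigenspace of $H$ in $V$ for the eigenvalue $p-1$, so that $\dim U=2j$. An element $y\in L$ maps $U$ to the lowest eigenspace and kills the other eigenspaces. With $T=e^{p-1}y|_U$ we get
\[
\det(z-e-y)=z^{n-2jp}\det(z^p-T).
\]
The map $e^{p-1}$ sends the lowest eigenspace isomorphically onto $U$. The form $\omega(u,u')=(u,(e^{p-1})^{-1}u')$ on $U$ is nondegenerate, and it is alternating since $p-1$ is odd. The form $\omega(u,Tu')=(u,yu')$ is alternating too. Taking Pfaffians gives $\det(z^p-T)=P(z^p)^2$, with $P$ monic of degree $j$.

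Hence $\sum s_dw^d$ is a polynomial of degree at most $jp$ on $e+L$, and $s_{(j+1)p}$ vanishes there. If $n=2jp$, then $s_{jp}^2=c_n=\Pf^2$ on $e+L$. Since $e+L$ is irreducible, one of $s_{jp}\pm\Pf$ vanishes on it.
\end{proof}

For the rest of this section put $p=\lambda_1$. The inclusions in $X$ all follow from (F1), and the orders of coefficients of cyclic elements from Lemma~\ref{lem:cyc}(a).

\begin{proposition}\label{prop:A}
If $\g=\fsl(V)$ and $\cO$ is neither zero nor regular, then $J_m(X)$ is reducible.
\end{proposition}

\begin{proof}
We have $2\le p<n$. Take $\s=\fsl_h$ with $h=p+1$, and $A=A(0;1,2)$. Each $x_{ij}$ has type at most $(p,1^*)\le\lambda$, so the truncation of $A$ lies in $J_m(X)$. We have $\ord c_h(A)=2m+1<2N$, while $c_h$ has order at least $2$ along $\cO$ by Lemma~\ref{lem:cd}. So $A$ is a witness.
\end{proof}

\begin{example}
Let $\lambda=(3,3)$ and $m=1$. The coefficient of $t^3$ in $c_4(x+ty)$ vanishes on the tangent bundle of $\cO$, and hence on its closure. It does not vanish at
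\[
x=E_{41},\qquad y=E_{12}+E_{23}+E_{34}.
\]
Yet $y\in T_xX$, because each of its three summands is the direction of a line in $X$ through $x$.
\end{example}

\begin{proposition}\label{prop:C}
If $\g=\fsp(V)$, the orbit $\cO$ is neither zero nor regular, and $\lambda\ne(2^{n/2})$, then $J_m(X)$ is reducible.
\end{proposition}

\begin{proof}
There are four cases, and we give a witness in each.

\emph{Case 1: $p\ge3$ is odd.} Then $\lambda\ge(p,p,1^*)$. Take $\s=\fsp_h$ with $h=p+1$, and let $x=x_{01}$. It has one block of size $p-1$, on a subspace $V_1$, and is zero on $V_1^\perp$. The general point of $x+\kk e_0$ has type $(p-1,2,1^*)$, so this line lies in $X$. The vector $e_1$ belongs to $\g^-$ for the decomposition $V=V_1\perp V_1^\perp$. Lemma~\ref{lem:odd}(b), with $\mu=(p,p,1^*)$, gives $e_1\in T_xX$.

By Lemma~\ref{lem:jets}(a), the arc $A=x+te_0+t^me_1$ has truncation in $J_m(X)$. We have $\ord c_h(A)=1+2m<2N$, and $c_h$ has order at least $2$ along $\cO$.

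\emph{Case 2: $p\ge4$ is even and $\lambda_2\ge2$.} Then $\lambda\ge(p,2,1^*)$. Take $\s=\fsp_h$ with $h=p+2$, and let $x=x_{02}$. It has a block of size $p-2$ on a subspace $V_1$, and two blocks of size $2$ on mutually orthogonal symplectic planes $U_1,U_2$. The general point of $x+\kk e_0$ has nontrivial blocks of sizes $4$ and $p-2$, so this line lies in $X$.

We can write $e_2=v_1+v_2$, where $v_i\in\fsp(V_1\perp U_i)$ interchanges $V_1$ and $U_i$. By Lemma~\ref{lem:odd}(a), $v_1$ is tangent at $x$ to $\cN(\fsp(V_1\perp U_1))+x|_{U_2}$. The elements of this variety have type at most $(p,2,1^*)$, so $v_1\in T_xX$. Similarly $v_2\in T_xX$. Thus $A=x+te_0+t^me_2$ has truncation in $J_m(X)$. Again $\ord c_h(A)=1+2m<2N$, and $c_h$ has order at least $2$ along $\cO$.

\emph{Case 3: $\lambda=(p,1^*)$ with $p\ge4$ even.} Take $\s=\fsp_h$ with $h=p+2$, and $A=A(1;0,2)$. On the natural module of $\s$, each of $x_{01},x_{02},x_{12}$ has at least three blocks, so it has type at most $(p,1,1)$. Hence the truncation of $A$ lies in $J_m(X)$. We have $\ord c_h(A)=2+3m<3N$. Since $h>\lambda_1+\lambda_2$, the polynomial $c_h$ has order at least $3$ along $\cO$.

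\emph{Case 4: $\lambda=(2^j,1^*)$ with $0<2j<n$.} Let $A$ act on $j+1$ mutually orthogonal symplectic planes by
\[
\begin{bmatrix}0&1\\t^N&0\end{bmatrix}^{\oplus(j-1)}\oplus
\begin{bmatrix}0&t\\t^m&0\end{bmatrix}\oplus
\begin{bmatrix}0&t^m\\t^m&0\end{bmatrix},
\]
and put $x=A(0)$. If we add to $x$ a nilpotent matrix on either one of the last two planes, we stay in $X$. So $T_xX$ contains both of the last two copies of $\fsl_2$, and Lemma~\ref{lem:jets}(a) puts the truncation of $A$ in $J_m(X)$. We have $\ord c_{2j+2}(A)=jN+2m<(j+2)N$. By Lemma~\ref{lem:cd}, $c_{2j+2}$ has order at least $j+2$ along $\cO$.
\end{proof}

\begin{proposition}\label{prop:BD}
If $\g=\fso(V)$, the orbit $\cO$ is neither zero nor regular, and $\lambda\ne(n-2,1,1)$, then $J_m(X)$ is reducible.
\end{proposition}

\begin{proof}
The excluded types are $(1^n)$ and $(p,1^l)$ with $l\le2$. The five cases below cover all the others.

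\emph{Case 1: $p$ is odd and $\lambda_2\ge3$.} Take $\s=\fso_{2r}$ with $2r=p+3$, so that $h=p+1$, and let $A=A(0;1,r)$. Both $(p,1,1,1)$ and $(r,r)$ are at most $(p,3)$, so the truncation of $A$ lies in $J_m(X)$. We have $\ord c_h(A)=2m+1<2N$, and $c_h$ has order at least $2$ along $\cO$. So $A$ is a witness.

\emph{Case 2: $\lambda=(p,1^l)$ with $p\ge3$ odd and $l\ge3$.} Put $q=(p+3)/2$. Take $\s=\fsl_q\subset\fgl_q\subset\fso_{2q}$ and $A=A(0;1,2)$. Each $x_{ij}$ has four blocks on $\kk^{2q}$, so it has type at most $(p,1,1,1)$ there. Hence the truncation of $A$ lies in $J_m(X)$.

Up to sign, $c_{2q}(A)$ is the square of the determinant of $A$ on $\kk^q$. Its order is therefore $2(2m+1)<4N$. Since $2q>\lambda_1+\lambda_2+\lambda_3$, the polynomial $c_{2q}$ has order at least $4$ along $\cO$. So $A$ is a witness.

In Cases 3 and 4, $p\ge4$ is even and has multiplicity $2j$. Write
\[
V=W_1\perp\dots\perp W_{j-1}\perp V',\qquad \dim W_i=2p.
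\]
Let $B$ act on each $W_i$ through $\fgl_p\subset\fso(W_i)$ as the companion matrix of $z^p-t^N$. Its characteristic polynomial on $W_i$ is $(z^p-t^N)^2$. Its truncation is the constant $B(0)$, which has type $(p,p)$ on each $W_i$.

\emph{Case 3: $p\ge4$ is even and $\lambda=(p^{2j})$.} Take $\s=\fso_{2r}\subset\fso(V')$ with $2r=p+2$, so that $h=p$, and let $A=B+A(0;1,r)$. The elements $x_{01},x_{0r},x_{1r}$ have no block of size $p$ or more. Their sums with $B(0)$ thus have types strictly less than $\lambda$, and the truncation of $A$ lies in $J_m(X)$.

Since $p+2<\dim V'$, we have $\Pf(A)=0$. Also
\[
\sum_d s_d(A)w^d=(1-t^Nw^p)^{j-1}(1+\kappa t^{2N-1}w^p)^{1/2}.
\]
The coefficient of $w^{jp}$ has a unique term of lowest order, and that order is $(j-1)N+2N-1<(j+1)N$. By Lemma~\ref{lem:sd}, $A$ is a witness.

\emph{Case 4: $p\ge4$ is even and $\lambda\ne(p^{2j})$.} Now $\dim V'>2p$. Let $Y\subset\fso(V')$ be the closure of the set of elements of type $(p,p,1^*)$. Then $B(0)+Y\subset X$.

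Let $x\in Y$ be a single block of size $p-1$ on a subspace $V_1\subset V'$, with cyclic vector $f$. Choose a non-isotropic vector $u\in V'$ orthogonal to $V_1$, and define $v$ by $v(\xi)=(f,\xi)u-(u,\xi)f$. Lemma~\ref{lem:odd}(b) gives $v\in T_xY$. So, with $a=\lceil N/2\rceil$, the arc $A=B+x+t^av$ has truncation in $J_m(X)$ by Lemma~\ref{lem:jets}(b).

We may choose $f$ orthogonal to $x^if$ for $i<p-2$. Then $x+t^av$ permutes the lines spanned by $u,f,xf,\dots,x^{p-2}f$ cyclically, with a factor $t^a$ at two of the steps. Hence
\[
\sum_d s_d(A)w^d=(1-t^Nw^p)^{j-1}(1+\kappa t^{2a}w^p)^{1/2},
\]
where rescaling $u$ gives $\kappa$ any nonzero value. As a polynomial in $\kappa$, the series $s_{(j+1)p}(A)$ has quadratic term $\pm\frac18\kappa^2t^{(j-1)N+4a}$. Moreover $4\lceil N/2\rceil<3N$ for all $N\ge2$. So for general $\kappa$,
\[
\ord s_{(j+1)p}(A)\le(j-1)N+4a<(j+2)N.
\]
By Lemma~\ref{lem:sd}, $A$ is a witness.

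\emph{Case 5: $\lambda=(2^{2j},1^l)$, or $\lambda=(p,2^{2j},1^l)$ with $p\ge3$ odd, where $j\ge1$.} Here we combine the dimension count of Moreau and Yu for little orbits with the row removal of H.~Kraft and C.~Procesi \cite{KP}.

Write $V=V_1\perp V_2$ with $\dim V_2=n'=4j+l$. Let $x$ be a single block on $V_1$ and zero on $V_2$, so that $x=0$ if $V_1=0$. Take the slice $S$ of a triple that acts trivially on $V_2$. The set
\[
Y=\{y\in\fso(V_2):x+y\in X\}
\]
is a closed cone, and $x+Y\subset X\cap S$. It contains an orbit of type $(2^{2j},1^l)$. By (F1), the dimension of this orbit is
\[
\delta=2j(n'-1-2j)=\dim\cO-\dim Gx.
\]
Note that $2\delta\le(n'-1)^2/2\le\dim\fso(V_2)$.

The cone $Y$ spans $\fso(V_2)$. Indeed, this algebra is simple unless $n'=4$, and then $Y$ contains both orbits of type $(2,2)$. So the ideal of $Y$ in $\fso(V_2)$ is generated by forms of degree at least $2$. It follows that
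\[
x+t\gamma+t^mv\in J_m(X\cap S)
\]
for every $v\in\fso(V_2)$ and every $\gamma\in J_{m-2}(Y)$, written as a polynomial of degree at most $m-2$. For $m=1$ we take $\gamma=0$. These jets are based at $x\notin\cO$, and they form a set of dimension at least $(m-1)\delta+\dim\fso(V_2)\ge N\delta$.

Suppose that $J_m(X)$ is irreducible. The smooth map $G\times(X\cap S)\to X$ induces an open map on jets, so $J_m(\cO\cap S)$ is dense in $J_m(X\cap S)$. It has pure dimension $N\delta$, and therefore its complement has smaller dimension. This is a contradiction.
\end{proof}

\section{The two irreducible families}\label{sec:good}

In each family we show that a general jet is conjugate to a jet of the nilpotent cone of the long root subalgebra. This subalgebra is $\fsl_2^r$ in $\fsp_{2r}$, and $\fso_{2r}$ in $\fso_{2r+1}$.

\begin{proposition}\label{prop:goodC}
If $\g=\fsp_{2r}$ and $\lambda=(2^r)$, then $J_m(X)$ is irreducible.
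\end{proposition}

\begin{proof}
Let $P_r$ be the principal component, and put $Z_r=\{A\in\g\otimes R:A^2=0\}$. Then $P_r\subset J_m(X)\subset Z_r$. We prove $Z_r=P_r$ by induction on $r$. The case $r=1$ is (F2), so let $r\ge2$.

Call $A\in Z_r$ \emph{decomposable} if it preserves a nontrivial orthogonal direct sum decomposition of $V\otimes R$. The summands have symplectic bases. So such an $A$ is conjugate under $G(R)$ to an element of
\[
Z_{r_1}\times Z_{r_2}=P_{r_1}\times P_{r_2}\subset P_r
\]
with $r_1,r_2<r$. As $P_r$ is closed and $G(R)$-stable, it suffices to show that the decomposable elements are dense in $Z_r$.

We use the following test. Suppose that a lift of $A$ commutes with a self-adjoint endomorphism $C$ of $V\ts$, and that $C(0)$ has at least two distinct eigenvalues. Hensel's lemma gives a nontrivial idempotent that is a polynomial in $C$. It is self-adjoint and commutes with $A$, so $A$ is decomposable.

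Let $A\in Z_r$. First suppose that $A$ is divisible by $t^a$, where $a=\lceil N/2\rceil$. Then $A$ belongs to the linear space $t^a(\g\otimes R)\subset Z_r$. A general element of this space lifts to $t^aB$ with $B(0)$ regular semisimple, and the test applies with $C=B^2$.

Otherwise $A$ lifts to $t^aB$ with $b=B(0)\ne0$ and $c=N-2a>0$. Then $B^2\equiv0\pmod{t^c}$, and in particular $b^2=0$. For $y\in\g$ put $B_y=B+t^cy$. We have $B_y^2=t^cC_y$, where $C_y$ is self-adjoint, commutes with $B_y$, and satisfies
\[
C_y(0)=C_0(0)+by+yb.
\]
Thus $t^aB_y$ has truncation in $Z_r$ for every $y$.

Choose a $b$-stable decomposition $V=U\perp U'$ with $\dim U=2$ and $b|_U\ne0$. There is $y_0\in\fsp(U)$ such that $by_0+y_0b$ is the projection onto $U$. This projection has two distinct eigenvalues. Hence $C_{sy_0}(0)$ has at least two distinct eigenvalues for general $s\in\kk$, and the same is true of $C_y(0)$ for general $y\in\g$. For such $y$ the truncation of $t^aB_y$ is decomposable. Since $y=0$ gives $A$, the proof is complete.
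\end{proof}

Now let $\g=\fso(V)$ with $\dim V=2r+1$. In an orthonormal basis, let $\pi(A)\in V$ be the vector of signed $2r\times2r$ sub-Pfaffians of $A$. It vanishes exactly when $A$ has rank at most $2r-2$, and
\[
A\pi(A)=0,\qquad c_{2r}(A)=(\pi(A),\pi(A)).
\]
The spaces $\g_v=\{A\in\g:Av=0\}$, for $v\ne0$, form a vector bundle of rank $r(2r-1)$. On this bundle
\begin{equation}\label{eq:phi}
\pi(A)=\varphi_v(A)\,v,\qquad c_{2r}(A)=\varphi_v(A)^2\,(v,v),
\end{equation}
where $\varphi_v(A)$ is a suitably normalized Pfaffian of the alternating form that $A$ induces on $V/\kk v$. We use the same notation over $R$, for vectors $v\in V\otimes R$ that are \emph{unimodular}, meaning $v(0)\ne0$. Their classes $[v]$ modulo $R^\times$ are the points of $J_m(\mathbb P(V))$. Note that
\begin{equation}\label{eq:dim}
\dim J_m(\mathbb P(V))+\dim_\kk\g_v=2rN+r(2r-1)N=N\dim\g .
\end{equation}
For elements of $R$ and of $V\otimes R$ we set $\ord 0=N$.

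The alternating matrix of any $A\in\g\otimes R$ is congruent to
\[
(0)\oplus\bigoplus_{i=1}^r\begin{bmatrix}0&t^{a_i}\\-t^{a_i}&0\end{bmatrix},\qquad 0\le a_i\le N.
\]
Hence $\ker A$ contains a unimodular vector and has $\kk$-dimension $N+2\sum a_i$, while $\ord\pi(A)=\min(N,\sum a_i)$. It follows that
\begin{equation}\label{eq:fibre}
\dim\{[v]:Av=0\}\ge2\ord\pi(A).
\end{equation}

\begin{lemma}\label{lem:codim}
Let $l_1,\dots,l_r,e$ be integers between $0$ and $N$.
\begin{enumerate}
\item[(a$_r$)] For every unimodular $v$, the set
\[
\{A\in\g_v:\ \ord c_{2i}(A)\ge l_i\text{ for }1\le i<r,\ \ \ord\varphi_v(A)\ge e\}
\]
has codimension at least $l_1+\dots+l_{r-1}+e$ in $\g_v$.
\item[(b$_r$)] The set
\[
\{A\in\g\otimes R:\ \ord c_{2i}(A)\ge l_i\text{ for }1\le i\le r,\ \ \ord\pi(A)\ge e\}
\]
has codimension at least $l_1+\dots+l_r+e$ in $\g\otimes R$.
\end{enumerate}
\end{lemma}

\begin{proof}
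For $r=1$ the map $\varphi_v:\g_v\to R$ is an isomorphism, which gives (a$_1$). We prove that (a$_r$) implies (b$_r$), and that (b$_{r-1}$) implies (a$_r$).

Assume (a$_r$). For $\epsilon\ge e$, let $Z^\epsilon$ be the part of the set in (b$_r$) on which $\ord\pi(A)=\epsilon$. Put
\[
I=\{([v],A):A\in Z^\epsilon,\ Av=0\}.
\]
By \eqref{eq:phi}, on $I$ we have $\ord\varphi_v(A)=\epsilon$ and $\ord(v,v)\ge d$, where $d=\max(0,l_r-2\epsilon)$. The quadric $(v,v)=0$ is smooth, so the last condition has codimension $d$ in $J_m(\mathbb P(V))$. From \eqref{eq:fibre}, \eqref{eq:dim} and (a$_r$) we get
\[
\dim Z^\epsilon+2\epsilon\le\dim I\le N\dim\g-d-(l_1+\dots+l_{r-1}+\epsilon).
\]
Since $d+2\epsilon\ge l_r$, this proves (b$_r$).

Now assume (b$_{r-1}$). The sets in (a$_r$) are the fibres of a closed cone in a vector bundle, so their dimension is upper semicontinuous in $v$. The dimension is unchanged by the action of $G$, by scaling $v$, and by the substitution $t\mapsto st$ for $s\ne0$. Letting $s$ tend to $0$ reduces us to constant $v$. The non-isotropic vectors form a dense orbit of $G\times\kk^\times$ in $V$, so we may further assume that $v$ is isotropic.

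Choose an isotropic $v^*\in V$ with $(v,v^*)=1$, and put $V'=\langle v,v^*\rangle^\perp$. The elements of $\g_v$ are
\[
A=A'+v\wedge w,\qquad A'\in\fso(V')\otimes R,\quad w\in V'\otimes R.
\]
Such an $A$ is block triangular with diagonal blocks $0,A',0$, so $c_{2i}(A)=c_{2i}(A')$. Expanding the Pfaffian along the row of $v^*$ shows that $\varphi_v(A)$ is a nonzero constant times $(\pi(A'),w)$.

By (b$_{r-1}$), the matrices $A'$ with $\ord c_{2i}(A')\ge l_i$ for $i<r$ and $\ord\pi(A')=\epsilon$ form a set of codimension at least $l_1+\dots+l_{r-1}+\epsilon$. For each of them, the condition on $w$ has codimension $\max(0,e-\epsilon)$. Adding the two gives (a$_r$).
\end{proof}

\begin{proposition}\label{prop:goodB}
If $\g=\fso_{2r+1}$ with $r\ge2$ and $\lambda=(2r-1,1,1)$, then $J_m(X)$ is irreducible.
\end{proposition}

\begin{proof}
The elements of $X$ are nilpotent of rank at most $2r-2$. So $J_m(X)$ is contained in
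\[
Z=\{A\in\g\otimes R:\ c_2(A)=c_4(A)=\dots=c_{2r-2}(A)=0,\ \pi(A)=0\}.
\]
Every $A$ kills a unimodular vector. By \eqref{eq:phi}, $Z$ is therefore the image of
\[
\widetilde Z=\{([v],A):\ Av=0,\ c_2(A)=\dots=c_{2r-2}(A)=0,\ \varphi_v(A)=0\}.
\]
The pairs $([v],A)$ with $Av=0$ form a smooth irreducible variety of dimension $N\dim\g$. In it, $\widetilde Z$ is locally cut out by $rN$ equations. Hence every component of $\widetilde Z$ has dimension at least $D=N(\dim\g-r)$.

Apply Lemma~\ref{lem:codim}(a$_r$) with $l_i=e=N$. It shows that each fibre of $\widetilde Z\to J_m(\mathbb P(V))$ has codimension at least $rN$ in $\g_v$. The classes $[v]$ with $v(0)$ isotropic form a hypersurface, so the part of $\widetilde Z$ over them has dimension less than $D$. Consequently the open subset $\widetilde Z^\circ$, where $v(0)$ is non-isotropic, is dense in $\widetilde Z$.

The non-isotropic points of $\mathbb P(V)$ form one $G$-orbit, so the connected group $G(R)$ acts transitively on their jets. For a constant non-isotropic $v$ we have $\g_v=\fso_{2r}\otimes R$, and $c_2,\dots,c_{2r-2},\varphi_v$ are the basic invariants of $\fso_{2r}$. The fibre over $[v]$ is thus $J_m(\cN(\fso_{2r}))$, which is irreducible by (F2).

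It follows that $\widetilde Z^\circ$, $\widetilde Z$ and $Z$ are irreducible, and that $G(R)\cdot J_m(\cN(\fso_{2r}))$ is dense in $Z$. Since $\cN(\fso_{2r})\subset X$, this dense subset lies in $J_m(X)$. Hence $J_m(X)=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The jet schemes of the zero orbit are points, and the regular orbit is covered by (F2). Proposition~\ref{prop:goodC} gives case (ii). Proposition~\ref{prop:goodB} gives case (iii), where $r=1$ is the zero orbit. For every other orbit, $J_m(\overline\cO)$ is reducible by Proposition~\ref{prop:A}, \ref{prop:C} or~\ref{prop:BD}.
\end{proof}

\section{Remarks and questions}\label{sec:rem}

\subsection{Induced orbits}\label{sec:ind}
One sufficient condition for reducibility is that the jets based on the boundary of $\cO$ have dimension at least $N\dim\cO$. Little orbits satisfy it, and the approach of \cite{MY} is to carry it over to induced orbits. By Proposition~\ref{prop:goodB}, this is not possible for all inductions. For $r\ge3$, the subregular orbit $(2r-1,1,1)$ of $\fso_{2r+1}$ is induced from the minimal orbit of a Levi subalgebra of type $A_2$, and that orbit is little.

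Because this bears on earlier work, we give a direct check for $\lambda=(5,1,1)$ in $\fso_7$, where $\dim\cO=16$. The differential of $c_2$ is nonzero at every $x\ne0$. At a point of rank $4$, the differentials of $\pi$ span $\bigwedge^2\ker x$, a space of dimension $3$ that does not contain $x$. This gives the following bounds on the boundary orbits.
\[
\begin{array}{c|ccccc}
\text{type of }x&(3,3,1)&(3,2,2)&(3,1^4)&(2,2,1^3)&(1^7)\\\hline
\dim Gx&14&12&10&8&0\\
\dim T_xX\le&17&17&20&20&21
\end{array}
\]
So the $1$-jets based on the boundary have dimension at most $31<2\dim\cO$.

\subsection{The exceptional Lie algebras}
The uniform description of cases (ii) and (iii) suggests the following extension of Theorem~\ref{thm:main}.

\begin{conjecture}
Let $\g$ be any simple Lie algebra, let $\cO\subset\g$ be a nilpotent orbit, and let $m\ge1$. Then $J_m(\overline\cO)$ is irreducible if and only if $\cO$ is zero, is regular, or contains a regular nilpotent element of the long root subalgebra.
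\end{conjecture}

In the exceptional types, the nonzero nonregular orbits singled out in this way are $G_2(a_1)$ in $G_2$ and $B_3$ in $F_4$. We have not proved either direction of the conjecture in these types. Lemmas~\ref{lem:jets} and~\ref{lem:order} hold in every type, so a single witness for each remaining orbit and each $m$ would give the reducibility statement.

\end{document}
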